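\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\boldsymbol W}
\newcommand{\e}{\widehat{\mathbf e}}
\newcommand{\F}{\widetilde F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spin correspondences: sharp localization]{Exact criteria and sharp regularity\\ for the asymptotic localization of\\ symbol correspondences for spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of spin-$j$ symbol correspondences localizes on a function $f$ if the symbols of the $J_3$-invariant pure states, integrated against $f$, reproduce its classical values as $j\to\infty$. Alc\^antara and Rios showed that the Poisson condition, together with a polynomial bound on the characteristic numbers, gives localization on all smooth functions. In the first part of this paper, we prove that this bound is also necessary, and we obtain an exact criterion for every space of smooth test functions that contains the polynomials and is invariant under the Laplacian. We also lower the required smoothness to its optimal value and determine all the functions on which the Toeplitz correspondences localize. In the second part, we prove that the standard Stratonovich-Weyl correspondences, previously known to localize on $C^2$, localize on the H\"older class $C^{0,\alpha}$ if and only if $\alpha>1/2$, and that no sequence of isometric correspondences has a lower threshold. The positive statement comes from an operator-norm estimate, of optimal order, for arbitrary H\"older functions on the sphere.
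\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spin-$j$ symbol correspondence $W^j$ represents the operators on $\mathbb C^{n+1}$, $n=2j$, by functions on $S^2$, in an $SU(2)$-equivariant way. It is determined by $n$ nonzero real \emph{characteristic numbers} $c^n_1,\dots,c^n_n$. Rios and Straume \cite{RS} proved that a sequence $\W=(W^j)_{n\in\mathbb N}$ yields the Poisson algebra of the sphere in the limit $n\to\infty$ exactly when $c^n_l\to1$ for each $l$. Such a sequence is said to be of \emph{Poisson type}.

Alc\^antara and Rios \cite{AR} compared this property with a geometric one. The symbol of the projector onto the $k$-th eigenvector of $J_3$ defines a quasiprobability density $\rho^j_k$ on $[-1,1]$. We say that $\W$ \emph{localizes on} a function $f$ if
\begin{equation}\label{intro-loc}
k_n/n\to r\quad\Longrightarrow\quad\int_{-1}^1f(z)\rho^j_{k_n}(z)\,dz\to f(1-2r)\ .
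\end{equation}
Localization on all smooth $f$ is called \emph{classical localization}. According to \cite[Corollary 4.17, Theorems 4.20 and 4.24]{AR}, it is strictly stronger than the Poisson property, and it follows from the Poisson property when the numbers
\begin{equation}\label{gamma}
\gamma_l=\sup_{n\ge l}|c^n_l|
\end{equation}
grow at most polynomially. If $\gamma_l=O(l^d)$ with $d$ an integer, localization is obtained there on $C^{d+2}$. In particular, the standard Stratonovich-Weyl sequence, $c^n_l\equiv1$, localizes on $C^2$. For the standard Toeplitz sequence, $\gamma_l$ grows exponentially, and localization is obtained on the spaces $\mathcal A_\mu$ of functions holomorphic on a Bernstein ellipse of parameter $\mu>2$.

The Poisson criterion has since been extended to $SU(3)$ \cite{AR2}, but we know of no later improvement of these localization results. They leave open the following questions, raised in \cite[Sections 4.2 and 6]{AR}. Can the polynomial bound be relaxed? Can the Toeplitz parameter be taken below $2$? Does the Stratonovich-Weyl sequence localize on $C^1$, on H\"older functions, or on continuous functions? In this paper we answer all three.

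Our first main result, Theorem \ref{main}, states that for every correspondence sequence,
\begin{equation}\label{intro-main}
\mbox{classical localization}\iff\mbox{Poisson type and }\gamma_l=O(l^d)\mbox{ for some }d\ .
\end{equation}
It is an instance of a criterion for general spaces of test functions, {\it cf.} Theorem \ref{general}, which also gives
\begin{equation}\label{intro-mu}
\mbox{localization on }\mathcal A_\mu\iff\mbox{Poisson type and }\limsup_{l\to\infty}\gamma_l^{1/l}\le\mu\ .
\end{equation}
For the Toeplitz sequence we can treat each function separately: (\ref{intro-loc}) holds if and only if the normalized Legendre coefficients of $f$ are $o(2^{-l})$, {\it cf.} Theorem \ref{toeplitz}. As for finite smoothness, Theorem \ref{finite} replaces $C^{d+2}$ by $C^{d+1,\alpha}$, for any $\alpha>0$, and shows that $C^{d+1}$ is not enough.

The size of the characteristic numbers cannot tell us more than this. Our second main result, Theorem \ref{half}, depends on cancellations. It states that
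\begin{equation}\label{intro-half}
\mbox{the sequence }c^n_l\equiv1\mbox{ localizes on }C^{0,\alpha}\iff\alpha>1/2\ .
\end{equation}
Moreover, no choice of signs $c^n_l=\pm1$ gives localization for any $\alpha<1/2$, {\it cf.} Theorem \ref{allsigns}. The direction $(\Leftarrow)$ in (\ref{intro-half}) follows from an estimate in which $f$ need not be $J_3$-invariant. If $Q_n$ and $T_n$ denote the Stratonovich-Weyl and the Berezin-Toeplitz quantization maps, then
\begin{equation}\label{intro-CV}
\|Q_nf-T_nf\|_{op}\le C_\alpha\,n^{1/2-\alpha}\,\|f\|_{C^{0,\alpha}(S^2)}\ ,\quad 0<\alpha<1\ ,
\end{equation}
and the power of $n$ is optimal for each $\alpha$, {\it cf.} Theorem \ref{CV} and Corollary \ref{rate}.

Estimate (\ref{intro-CV}) is of Calder\'on-Vaillancourt type; see \cite{Boul} for low-regularity results on the flat Weyl quantization. For smooth symbols, Stratonovich-Weyl quantization of coadjoint orbits is treated as a strict quantization in \cite{ST}, and equivariant Berezin-Toeplitz quantizations of $S^2$ are studied in \cite{IKP}. Our proof of (\ref{intro-CV}) averages localized operators over phase space, an idea going back to Cordes and Kato \cite{Kato}. The lower bounds use a standard method for recurrences with coefficients of bounded variation, {\it cf.} \cite{MNT}, and a fourth-moment computation in the spirit of Fefferman and C\'ordoba, {\it cf.} \cite{Cor}.

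The paper is arranged as follows.

In section 2 we recall what is needed from \cite{RS,AR} and restate localization in terms of operator norms. In section 3 we prove the criteria (\ref{intro-main})--(\ref{intro-mu}) and the results on finite smoothness and on the Toeplitz sequence. Section 4 deals with isometric correspondences. In section 5 we discuss the results and what remains open. The appendix (section 6) contains the proofs of two lemmas of a standard kind.

\section{Review of definitions and some preliminary results}

\subsection{Symbol correspondences and quantizations}

We put $N=n+1=2j+1$. Integrals and norms $\|\cdot\|_p$ on $S^2$ refer to the invariant probability measure $d\xi$. A function of $z\in[-1,1]$ is identified with a $J_3$-invariant function on $S^2$, so its norms refer to $dz/2$. For $A\in M_{\mathbb C}(N)$ we set $\|A\|_2^2=\tr(A^*A)/N$, so that
\begin{equation}\label{norms}
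\|A\|_2\le\|A\|_{op}\le\sqrt N\,\|A\|_2\ .
\end{equation}
The constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ never depend on $n$, $k$ or $l$.

The facts in this subsection are from \cite{RS}; see also \cite[Section 2]{AR}. The spherical harmonics $Y_l^m$ form an orthonormal basis of $L^2(S^2)$, and $\pi_l$ denotes the projection onto those of degree $l$. The coupled basis $\e(l,m)$, $|m|\le l\le n$, of $M_{\mathbb C}(N)$ is orthonormal for $\|\cdot\|_2$ and transforms in the same way under rotations. The highest weight vectors are
\begin{equation}\label{hw}
\begin{aligned}
Y_l^l&=(-1)^l\frac{\sqrt{(2l+1)!}}{2^l\,l!}\,(x+iy)^l\ ,\\
\e(l,l)&=(-1)^l\frac{\sqrt{(2l+1)!}}{l!}\sqrt{\frac{N\,(n-l)!}{(n+l+1)!}}\ J_+^l\ .
\end{aligned}
\end{equation}
We write $p_l=Y_l^0=\sqrt{2l+1}\,P_l$ for the normalized Legendre polynomials, and $\hat f_l=\frac12\int_{-1}^1fp_l\,dz$.

\begin{definition}[\cite{RS}]
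The \emph{symbol correspondence} with characteristic numbers $c^n_l\in\mathbb R\setminus\{0\}$, $c^n_0=1$, is the linear map $W^j:\e(l,m)\mapsto c^n_lY_l^m$. It is \emph{isometric} if all $|c^n_l|=1$. It is \emph{mapping-positive} if its operator kernel
\begin{equation}\label{kernel}
K=\frac1N\sum_{l=0}^nc^n_l\sqrt{2l+1}\ \e(l,0)
\end{equation}
is positive semidefinite. Its \emph{dual} has characteristic numbers $1/c^n_l$, and duals of mapping-positive correspondences are called \emph{positive-dual}.
\end{definition}

Let $\Pi_k$, $1\le k\le N$, be the projector onto the eigenvector of $J_3$ with eigenvalue $j-k+1$. The \emph{standard Berezin} correspondence has $K=\Pi_1$. Its characteristic numbers $b^n_l>0$ satisfy
\begin{equation}\label{b}
(b^n_l)^2=\prod_{i=1}^l\frac{N-i}{N+i}=\binom{2n+1}{n-l}\Big/\binom{2n+1}{n}\ .
\end{equation}
Thus $b^n_l$ increases to $1$ with $n$. Also $(b^n_l)^2\ge1-l(l+1)/N$, so
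\begin{equation}\label{blow}
(b^n_l)^2\ge1/2\quad\mbox{for }\ l\le\sqrt N/2\ .
\end{equation}
The \emph{standard Toeplitz} correspondence has characteristic numbers $t^n_l=1/b^n_l$, and the \emph{standard Stratonovich-Weyl} correspondence has $c^n_l\equiv1$.

Let $Q_n:L^2(S^2)\to M_{\mathbb C}(N)$ be the equivariant map sending $Y_l^m$ to $\e(l,m)$ if $l\le n$, and to $0$ otherwise. Then $\|Q_nf\|_2\le\|f\|_2$. Given $\W$, the \emph{$\widetilde W$-quantization} of $f$ \cite{AR} is the operator sequence
\begin{equation}\label{F}
\F_n=\sum_{l=0}^nc^n_l\,Q_n\pi_lf\ .
\end{equation}
For the standard Stratonovich-Weyl sequence, $\F_n=Q_nf$. For the standard Berezin sequence, $\F_n$ is the Berezin-Toeplitz operator
\begin{equation}\label{T}
T_nf=N\int_{S^2}f(\xi)\,\Pi(\xi)\,d\xi\ ,\qquad\|T_nf\|_{op}\le\|f\|_\infty\ ,
\end{equation}
where $\Pi(\xi)$ is $\Pi_1$ rotated from the north pole to $\xi$. The Berezin symbol of $T_nf$ is an average of $f$ against a probability density, namely
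\begin{equation}\label{B}
\mathcal B_nf(\xi)=N\int_{S^2}\Big(\frac{1+\xi\cdot\eta}2\Big)^nf(\eta)\,d\eta=\sum_{l=0}^n(b^n_l)^2\,\pi_lf(\xi)\ .
\end{equation}

\subsection{Localization in terms of operator norms}

Let $X=2J_3/N$. This matrix is diagonal, with entries $z_k=1-(2k-1)/N$. The matrix $\e(l,0)$ is also real and diagonal, and we denote its entries by $q_l(k)$. The square matrix $(q_l(k)/\sqrt N)$ is orthogonal, and $q_l(1)$ is the value at the north pole of the Berezin symbol of $\e(l,0)$. Hence
\begin{equation}\label{orth}
\frac1N\sum_{k=1}^Nq_l(k)q_{l'}(k)=\delta_{l,l'}\ ,\quad\sum_{l=0}^nq_l(k)^2=N\ ,\quad q_l(1)=\sqrt{2l+1}\,b^n_l\ .
\end{equation}
The density in (\ref{intro-loc}) is $\rho^j_k=\frac N2W^j_{\Pi_k}=\frac12\sum_{l\le n}c^n_lq_l(k)p_l$. Therefore
\begin{equation}\label{Lambda}
\Lambda^n_k(f):=\int_{-1}^1f\rho^j_k\,dz=\sum_{l=0}^nc^n_l\,\hat f_l\,q_l(k)
\end{equation}
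is the $k$-th entry of the diagonal matrix $\F_n$.

\begin{definition}[{\it cf.} \cite{AR}]
$\W$ \emph{localizes on} $f\in C^0([-1,1])$ if (\ref{intro-loc}) holds for all $r\in[0,1]$ and all sequences $1\le k_n\le n+1$. It localizes on a space of functions if it localizes on each of its elements.
\end{definition}

\begin{remark}
Replacing $c^n_l$ by $(-1)^lc^n_l$ amounts to replacing $f(z)$ by $f(-z)$. So every result below has a counterpart for anti-localization, anti-Poisson type and the alternate correspondences of \cite{AR}, which we do not state separately.
\end{remark}

We use two results of \cite[Corollaries 4.16 and 4.30]{AR}: a sequence localizes on all polynomials if and only if it is of Poisson type, and the standard Berezin sequence localizes on $C^0([-1,1])$.

\begin{lemma}\label{uniform}
For $f\in C^0([-1,1])$,
$$\W\mbox{ localizes on }f\iff\|\F_n-f(X)\|_{op}\to0\iff\|\F_n-T_nf\|_{op}\to0\ .$$
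\end{lemma}
\begin{proof}
We have $\|\F_n-f(X)\|_{op}=\max_k|\Lambda^n_k(f)-f(z_k)|$, so the second condition implies the first. Suppose that this maximum, attained at $k_n$, stays away from $0$ along a subsequence. Pass to a further subsequence on which $k_n/n$ tends to some $r$, and put $k_n=\lfloor rn\rfloor+1$ for all other $n$. Then (\ref{intro-loc}) fails. This proves the first equivalence. Applied to the Berezin sequence, it gives $\|T_nf-f(X)\|_{op}\to0$, and the second equivalence follows.
\end{proof}

\begin{lemma}\label{onel}
For $f\in L^2(S^2)$, \ $\|Q_n\pi_lf\|_{op}\le\sqrt{2l+1}\,\|\pi_lf\|_2$.
\end{lemma}
\begin{proof}
Let $l\le n$. The matrix $\sum_m\e(l,m)^*\e(l,m)$ is rotation invariant, so it is scalar, and its trace shows that it equals $(2l+1)I$. Thus $\sum_m\|\e(l,m)v\|^2=2l+1$ for every unit vector $v$. Now apply the Cauchy-Schwarz inequality.
\end{proof}

Multiplication by $z$ maps harmonics of degree $l$ into those of degrees $l\pm1$. The next lemma gives the matrix version of this fact. It is a form of a classical recurrence for Clebsch-Gordan coefficients, {\it cf.} \cite{VMK}, and is proved in section \ref{app1}. We write $\{A,B\}=AB+BA$.

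\begin{lemma}\label{three}
Let $\sigma_l=\sqrt{1-l^2/N^2}$ for $l\le N$, and $\sigma_l=0$ for $l>N$. For every polynomial $g$ on $S^2$,
\begin{equation}\label{Zn}
\tfrac12\{X,Q_ng\}=Q_nZ_ng\ ,\quad\mbox{where}\quad Z_n=\sum_{l\ge0}\sigma_{l+1}\big(\pi_{l+1}\,z\,\pi_l+\pi_l\,z\,\pi_{l+1}\big)\ .
\end{equation}
\end{lemma}

We draw two consequences. First, $0\le1-\sigma_l\le l^2/N^2$. Estimating the raising and the lowering part of $z-Z_n$ separately, we get
\begin{equation}\label{defect}
\|zg-Z_ng\|_2\le2\,\frac{(D+1)^2}{N^2}\,\|g\|_2\quad\mbox{if }\ \deg g\le D\ .
\end{equation}
Second, $zp_l=a_{l+1}p_{l+1}+a_lp_{l-1}$, with $a_0=0$ and $a_l=l/\sqrt{4l^2-1}$ for $l\geq 1$. Hence
\begin{equation}\label{rec}
z_k\,q_l(k)=\beta_{l+1}q_{l+1}(k)+\beta_lq_{l-1}(k)\ ,\quad\beta_l=a_l\sigma_l\ ,\quad q_0=1\ .
\end{equation}

\section{Exact criteria for localization of correspondence sequences}

\subsection{Classical and analytic localization}

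For a sequence of Poisson type, the numbers (\ref{gamma}) satisfy $1\le\gamma_l<\infty$. We begin with a sufficient and a necessary condition which differ only by a power of $l$. The first is the dominated convergence argument of \cite[Theorem 4.20]{AR}, carried out in operator norm.

\begin{proposition}\label{twosided}
Let $\W$ be of Poisson type.

(a) If $f\in C^0(S^2)$ and $\sum_l\gamma_l\sqrt{2l+1}\,\|\pi_lf\|_2<\infty$, then $\|\F_n-T_nf\|_{op}\to0$.

(b) If $f\in C^0([-1,1])$, then $\sup_l\gamma_l|\hat f_l|\le\sup_n\|\F_n\|_2$. The right side is finite if $\W$ localizes on $f$.
\end{proposition}
\begin{proof}
By Lemma \ref{onel},
$$\|\F_n-T_nf\|_{op}\le\sum_{l\le n}|c^n_l-b^n_l|\sqrt{2l+1}\,\|\pi_lf\|_2\ .$$
Since $|c^n_l-b^n_l|\le2\gamma_l$ and $c^n_l-b^n_l\to0$ for each $l$, dominated convergence gives (a). For (b), use $\|\F_n\|_2^2=\sum_{l\le n}|c^n_l\hat f_l|^2$, together with (\ref{norms}) and Lemma \ref{uniform}.
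\end{proof}

\begin{theorem}\label{general}
Let $\mathcal F\subset C^\infty([-1,1])$ be a space that contains the polynomials and is invariant under $\Delta=\frac d{dz}(1-z^2)\frac d{dz}$. Then $\W$ localizes on $\mathcal F$ if and only if it is of Poisson type and
\begin{equation}\label{crit}
\sup_l\gamma_l|\hat f_l|<\infty\ ,\quad\forall f\in\mathcal F\ .
\end{equation}
\end{theorem}
\begin{proof}
Localization on the polynomials implies Poisson type, and then Proposition \ref{twosided}(b) gives (\ref{crit}). Conversely, (\ref{crit}) applied to $\Delta f$ gives $\gamma_l|\hat f_l|=O(l^{-2})$. So Proposition \ref{twosided}(a) and Lemma \ref{uniform} apply.
\end{proof}

For the classical test functions, we obtain:

\begin{theorem}\label{main}
For any symbol correspondence sequence $\W$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\W$ localizes classically;
\item[(ii)] $\W$ is of Poisson type and $\gamma_l=O(l^d)$ for some $d\ge0$;
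\item[(iii)] $\W$ localizes on $C^s([-1,1])$ for some finite $s$;
\item[(iv)] $\|\F_n-T_nf\|_{op}\to0$ for every $f\in C^\infty(S^2)$;
\item[(v)] $\W$ is of Poisson type and $\sup_n\|\F_n\|_2<\infty$ for every $f\in C^\infty([-1,1])$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $f\in C^s(S^2)$ with $s$ even, applying the Laplacian $s/2$ times shows that $\|\pi_lf\|_2=O(l^{-s})$. Take $s>d+3/2$. Then Proposition \ref{twosided}(a) and Lemma \ref{uniform} show that (ii) implies (iii) and (iv). Each of these implies (i), and (i) implies (v) as in the previous proof.

Suppose that (v) holds and (ii) fails. Since each $\gamma_l$ is finite, there are $2\le l_1<l_2<\cdots$ with $\gamma_{l_\nu}\ge l_\nu^{2\nu}$. The function $f=\sum_\nu l_\nu^{-\nu}p_{l_\nu}$ is smooth, because $\|p_l^{(i)}\|_\infty\le l^{2i}\sqrt{2l+1}$ by Markov's inequality. But $\gamma_{l_\nu}\hat f_{l_\nu}\to\infty$, which contradicts Proposition \ref{twosided}(b).
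\end{proof}

For $\mu>1$, let $\mathcal A_\mu$ consist of the functions that extend holomorphically to a neighborhood of the closed elliptic region with foci $\pm1$ and sum of semi-axes $\mu$. By \cite[Theorem 9.1.1]{Sz}, $f\in\mathcal A_\mu$ if and only if $\limsup|\hat f_l|^{1/l}<1/\mu$. We set
$$\mu_*(\W)=\limsup_{l\to\infty}\gamma_l^{1/l}\ .$$

\begin{corollary}\label{analytic}
$\W$ localizes on $\mathcal A_\mu$ if and only if it is of Poisson type and $\mu\ge\mu_*(\W)$.
\end{corollary}
\begin{proof}
If $\mu\ge\mu_*$, then $\gamma_l|\hat f_l|$ decays exponentially for every $f\in\mathcal A_\mu$. If $\mu<\mu'<\mu_*$, then $\hat f_l=(\mu')^{-l}$ defines an element of $\mathcal A_\mu$ that violates (\ref{crit}).
\end{proof}

\subsection{Localization on functions of finite smoothness}

We now improve \cite[Corollary 4.31]{AR} and show that the new exponent cannot be lowered.

\begin{theorem}\label{finite}
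(a) If $\W$ is of Poisson type and $\gamma_l=O(l^d)$ for a real $d\ge0$, then $\W$ localizes on $C^{s,\alpha}([-1,1])$ whenever $s+\alpha>d+1$.

(b) For every integer $d\ge0$ there is a sequence of Poisson type with $1\le|c^n_l|\le(1+l)^d$ that does not localize on $C^{d+1}([-1,1])$.
\end{theorem}
\begin{proof}
(a) By Jackson's theorem \cite{DL}, $f\in C^{s,\alpha}$ is uniformly within $O(L^{-s-\alpha})$ of a polynomial of degree less than $L$. So $\sum_{l\ge L}|\hat f_l|^2\lesssim L^{-2(s+\alpha)}$, and by Cauchy-Schwarz
$$\sum_{L\le l<2L}\gamma_l\sqrt{2l+1}\,|\hat f_l|\lesssim L^{d+1-s-\alpha}\ .$$
This is summable over $L=1,2,4,\dots$, so Proposition \ref{twosided}(a) applies.

(b) Put $s=d+1$, let $n$ be large, and let $\mathcal I_n=\{l:N^{1/4}\le l\le\sqrt N/2\}$. For $l\in\mathcal I_n$, Rodrigues' formula, $s$ integrations by parts and (\ref{orth}) give
$$(1+l)^d\,\hat f_l\,q_l(1)=\int_{-1}^1f^{(s)}v_l\,dz\ ,$$
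where
$$v_l=(-1)^s(1+l)^d\,\frac{2l+1}2\,b^n_l\,u_l\ ,\qquad u_l=\frac1{2^l\,l!}\frac{d^{\,l-s}}{dz^{l-s}}(z^2-1)^l\ .$$
The polynomial $u_l$ has degree $l+s$ and leading coefficient $(2l)!/(2^l\,l!\,(l+s)!)$. By the Korkin-Zolotarev theorem \cite{DL}, a monic polynomial $P$ of degree $D$ satisfies $\int_{-1}^1|P|\,dz\ge2^{1-D}$. Hence $\|u_l\|_1\gtrsim l^{-s-1/2}$, and $\|v_l\|_1\gtrsim l^{-1/2}$ by (\ref{blow}). By the inequalities of Khintchine and Minkowski, there are signs $\epsilon^n_l=\pm1$ with
$$\Big\|\sum_{l\in\mathcal I_n}\epsilon^n_lv_l\Big\|_1\gtrsim\Big\|\Big(\sum_{l\in\mathcal I_n}v_l^2\Big)^{1/2}\Big\|_1\ge\Big(\sum_{l\in\mathcal I_n}\|v_l\|_1^2\Big)^{1/2}\gtrsim\sqrt{\log N}\ .$$
Every continuous $h$ equals $f^{(s)}$ for some $f$ with $\|f\|_{C^s}\lesssim\|h\|_\infty$. So the functional $\Theta_n(f)=\sum_{l\in\mathcal I_n}\epsilon^n_l(1+l)^d\hat f_lq_l(1)$ has norm $\gtrsim\sqrt{\log N}$ on $C^s$.

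Set $c^n_l=\pm\epsilon^n_l(1+l)^d$ for $n$ large and $l\in\mathcal I_n$, with one overall sign for each $n$, and $c^n_l=1$ in all other cases. This sequence is of Poisson type. The two possible functionals $\Lambda^n_1$ differ by $2\Theta_n$, so one of them has norm $\gtrsim\sqrt{\log N}$, and we choose that one. By the Banach-Steinhaus theorem, $\Lambda^n_1(f)$ is unbounded for some $f\in C^s$.
\end{proof}

\subsection{Localization of positive-dual correspondence sequences}

For the Toeplitz sequence, the gap in Proposition \ref{twosided} can be closed.

\begin{theorem}\label{toeplitz}
The standard Toeplitz sequence localizes on $f\in C^0([-1,1])$ if and only if $2^l\hat f_l\to0$. In particular, it localizes on $\mathcal A_\mu$ if and only if $\mu\ge2$, and it does not localize classically.
\end{theorem}
\begin{proof}
By (\ref{b}), $t^n_l$ is nonincreasing in $n$, and for each fixed $i\ge0$,
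\begin{equation}\label{tsize}
t^{l+i}_l\asymp2^l\,l^{-1/4-i/2}\ .
\end{equation}
By (\ref{rec}), $q_l(k)$ is a polynomial of degree $l$ in $z_k$. So $q_n$ spans the orthogonal complement in $\mathbb C^N$ of the polynomials of degree less than $n$. The coefficients of the $n$-th finite difference also lie in this complement. With (\ref{orth}), this gives
\begin{equation}\label{top}
q_n(k)=(-1)^{k-1}\binom n{k-1}\sqrt{2n+1}\ b^n_n\ .
\end{equation}

Suppose that $2^l\hat f_l\to0$, and consider
$$\F_n-T_nf=\sum_{l=1}^n(t^n_l-b^n_l)\,\hat f_l\ \e(l,0)\ .$$
By Lemma \ref{onel} and (\ref{tsize}), a term with $l\le n-3$ has norm at most $t^{l+3}_l\sqrt{2l+1}\,|\hat f_l|\lesssim l^{-5/4}$. So the sum of these terms tends to $0$ by dominated convergence. In the same way, the terms $l=n-2$ and $l=n-1$ are $O(n^{-1/4})$. By (\ref{top}), the last term has norm at most $\sqrt{2n+1}\binom n{\lfloor n/2\rfloor}|\hat f_n|\lesssim2^n|\hat f_n|$, which tends to $0$. Lemma \ref{uniform} now gives localization on $f$.

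Conversely, let $P$ be a polynomial and $n>\deg P$. By (\ref{orth})--(\ref{Lambda}),
$$t^n_n\hat f_n=\frac1N\sum_k\big(\Lambda^n_k(f)-P(z_k)\big)\,q_n(k)\ .$$
Hence, by (\ref{top}),
$$2^n|\hat f_n|\le\frac{4^n\sqrt{2n+1}\,(b^n_n)^2}N\,\Big(\|\F_n-f(X)\|_{op}+\|f-P\|_\infty\Big)\ .$$
The first factor is bounded, by (\ref{tsize}). If the sequence localizes on $f$, it follows that $\limsup2^n|\hat f_n|\lesssim\|f-P\|_\infty$, and the right side can be made arbitrarily small.
\end{proof}

It is suggested in \cite[Section 6]{AR} that positive-dual sequences of Poisson type may localize analytically, as the Toeplitz sequence does. In fact this class exhibits every possible value of $\mu_*$.

\begin{proposition}\label{posdual}
There is a positive-dual sequence that localizes classically. For every $\mu\in(1,\infty]$ there is a positive-dual sequence of Poisson type with $\mu_*=\mu$.
\end{proposition}
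\begin{proof}
For $1\le l\le n$, let $\tilde c^n_l=(1-N^{-1/2})b^n_l+w^n_l$, with $w^n_l$ real and $|w^n_l|\le N^{-2}$. The corresponding kernel (\ref{kernel}) is
$$(1-N^{-1/2})\Pi_1+N^{-3/2}I+\frac1N\sum_{l=1}^nw^n_l\sqrt{2l+1}\ \e(l,0)\ .$$
By Cauchy-Schwarz and (\ref{orth}), the entries of the last, diagonal, term are at most $N^{-3/2}$ in modulus. So the kernel is positive semidefinite. If no $\tilde c^n_l$ vanishes, then $c^n_l=1/\tilde c^n_l$ defines a positive-dual sequence of Poisson type.

Take $w^n_l=N^{-2}$. Then $c^n_l\lesssim1$ for $l\le\sqrt N/2$, by (\ref{blow}), and $c^n_l\le N^2\le16l^4$ otherwise. By Theorem \ref{main}, this sequence localizes classically. Next, for large $n$, change only $w^n_n$, so that $\tilde c^n_n=\mu^{-n}$, or $\tilde c^n_n=n^{-n}$ if $\mu=\infty$. This respects $|w^n_n|\le N^{-2}$, because $b^n_n$ is exponentially small, and it gives $\mu_*=\mu$.
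\end{proof}

\section{H\"older localization of isometric correspondence sequences}

\subsection{An operator-norm estimate for the Stratonovich-Weyl quantization}

Let $[f]_\alpha$ denote the H\"older seminorm for the geodesic distance on $S^2$. Our aim in this subsection is:

\begin{theorem}\label{CV}
For each $0<\alpha<1$ there is $C_\alpha$ such that, for all $n$ and all $f\in C^{0,\alpha}(S^2)$,
$$\|Q_nf-T_nf\|_{op}\le C_\alpha\,N^{1/2-\alpha}\,[f]_\alpha\ .$$
\end{theorem}

We treat the degrees below and above $\sqrt N$ by different methods. Under the probability density in (\ref{B}), the mean of $1-\xi\cdot\eta$ is $1-(b^n_1)^2=2/(N+1)$. So the mean of $\dist(\xi,\eta)^2$ is at most $\pi^2/N$, and
\begin{equation}\label{Bapprox}
\|f-\mathcal B_nf\|_\infty\le(\pi/\sqrt N)^\alpha\,[f]_\alpha\ ,\quad0<\alpha\le1\ .
\end{equation}

\begin{lemma}\label{low}
If $g$ is a polynomial on $S^2$ of degree at most $L\le\sqrt N/2\pi$, then
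$$\|Q_ng-T_ng\|_{op}\le\|g-\mathcal B_ng\|_\infty\ .$$
\end{lemma}
\begin{proof}
Bernstein's inequality on great circles gives $[g]_1\le L\|g\|_\infty$. By (\ref{Bapprox}), the operator $E=1-\mathcal B_n$ has norm at most $1/2$ on the polynomials of degree at most $L$, taken with the sup norm. On this space the series
$$(1-E)^{-1/2}=1+\sum_{i\ge1}4^{-i}\binom{2i}iE^i$$
converges, and it multiplies the harmonics of degree $l$ by $1/b^n_l$. Hence $Q_ng=T_n(1-E)^{-1/2}g$. The coefficients with $i\ge1$ are at most $1/2$, so (\ref{T}) bounds $\|Q_ng-T_ng\|_{op}$ by $\sum_{i\ge1}2^{-i}\|Eg\|_\infty$.
\end{proof}

For the higher degrees we use Jackson's kernel
$$\phi_M(\xi,\eta)=\Big(\frac{\sin(Mt/2)}{M\sin(t/2)}\Big)^4\ ,\quad t=\dist(\xi,\eta)\ ,\quad M\in\mathbb N\ .$$
It is a polynomial of degree $2(M-1)$ in $\xi\cdot\eta$, it is at least $(2/\pi)^4$ for $t\le\pi/M$, and
\begin{equation}\label{jackson}
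0\le\phi_M\lesssim(1+Mt)^{-4}\ ,\qquad\kappa_M:=\int_{S^2}\phi_M(\xi,\eta)\,d\eta\asymp M^{-2}\ .
\end{equation}
The idea is to cut a polynomial of degree $L$ into pieces living on caps of radius $L/N$. By (\ref{defect}), $Q_n$ respects localization at this scale, so the Hilbert-Schmidt norm has to be used on only one cap at a time.

\begin{lemma}\label{high}
If $g$ is a polynomial on $S^2$ of degree at most $L$, where $\sqrt N/4\pi\le L\le N$, then
$$\|Q_ng\|_{op}\le C\,\frac L{\sqrt N}\,\log\Big(\frac{2N}L\Big)\,\|g\|_\infty\ ,$$
with an absolute constant $C$.
\end{lemma}
\begin{proof}
Assume $\|g\|_\infty=1$ and let $M=\lceil N/L\rceil\le2N/L$. For $\eta\in S^2$, put
$$g_\eta=\phi_M(\cdot,\eta)\,g\ ,\qquad A_\eta=Q_ng_\eta\ ,\qquad\mbox{so that}\quad Q_ng=\frac1{\kappa_M}\int_{S^2}A_\eta\,d\eta\ .$$
Let $H=I+M^2(I-X)$, which is diagonal with entries $h_k=1+M^2(2k-1)/N$. Let $H_\eta$ be $H$ rotated from the north pole to $\eta$. By Schur's lemma, $\int H_\eta^{-1}d\eta=\tau I$. By convexity of $t\mapsto(1+M^2t)^{-1}$,
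\begin{equation}\label{tau}
\tau=\frac1N\sum_{k=1}^N\frac1{h_k}\le\frac12\int_0^2\frac{dt}{1+M^2t}=\frac{\log(1+2M^2)}{2M^2}\ .
\end{equation}

We claim that
\begin{equation}\label{claim}
\|H_\eta^{1/2}A_\eta H_\eta^{1/2}\|_{op}\lesssim\sqrt N/M\ .
\end{equation}
By equivariance we may take $\eta$ to be the north pole. Comparing matrix entries through $\sqrt{h_kh_{k'}}\le(h_k+h_{k'})/2$, and then using Lemma \ref{three}, we get
\begin{align*}
\|H^{1/2}A_\eta H^{1/2}\|_2&\le\|\tfrac12\{H,A_\eta\}\|_2\le\|g_\eta+M^2(g_\eta-Z_ng_\eta)\|_2\\
&\le\|(1+M^2(1-z))\,g_\eta\|_2+M^2\|zg_\eta-Z_ng_\eta\|_2\ .
\end{align*}
By (\ref{jackson}), $(1+M^2(1-z))|g_\eta|\lesssim(1+Mt)^{-2}$, so the first term is $O(1/M)$. Next, $\deg g_\eta\le L+2N/L\lesssim L$. So by (\ref{defect}) the second term is $\lesssim(ML/N)^2\|g_\eta\|_2\lesssim1/M$. Now (\ref{norms}) gives (\ref{claim}).

For unit vectors $u,v$, it follows from (\ref{claim}) and Cauchy-Schwarz that
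$$|\langle u|(Q_ng)v\rangle|\lesssim\frac{\sqrt N}{M\kappa_M}\int_{S^2}\|H_\eta^{-1/2}u\|\,\|H_\eta^{-1/2}v\|\,d\eta\le\frac{\sqrt N\,\tau}{M\kappa_M}\ .$$
The lemma follows from (\ref{jackson}) and (\ref{tau}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{CV}]
Assume $[f]_\alpha=1$. Since $Q_n$ and $T_n$ agree on constants, the cases $N<4\pi^2$ follow from (\ref{norms}) and (\ref{T}). Otherwise let $L_\nu=2^\nu\lfloor\sqrt N/2\pi\rfloor$, and let $\nu_1$ be the last index with $L_{\nu_1}\le N$. Put
$$f_\nu=\frac1{\kappa_M}\int_{S^2}\phi_M(\cdot,\eta)f(\eta)\,d\eta\ ,\quad\mbox{with }\ M=\lfloor L_\nu/2\rfloor+1\ .$$
Then $\deg f_\nu\le L_\nu$, and $\|f-f_\nu\|_\infty\lesssim L_\nu^{-\alpha}$ by (\ref{jackson}). We decompose
$$Q_nf-T_nf=(Q_n-T_n)f_0+T_n(f_0-f)+\sum_{\nu=1}^{\nu_1}Q_n(f_\nu-f_{\nu-1})+Q_n(f-f_{\nu_1})\ .$$
By Lemma \ref{low}, (\ref{T}) and (\ref{Bapprox}), the first two terms together have norm at most
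$$\|f-\mathcal B_nf\|_\infty+3\|f-f_0\|_\infty\lesssim N^{-\alpha/2}\le N^{1/2-\alpha}\ .$$
By Lemma \ref{high}, and because $\alpha<1$, the sum has norm
$$\lesssim N^{-1/2}\sum_{\nu\le\nu_1}L_\nu^{1-\alpha}\log(2N/L_\nu)\lesssim N^{1/2-\alpha}\ .$$
By (\ref{norms}), the last term has norm at most $\sqrt N\|f-f_{\nu_1}\|_2\lesssim N^{1/2-\alpha}$.
\end{proof}

\subsection{Oscillatory test functions}

For the lower bounds we need functions that oscillate in phase with $\rho^j_k$. In this subsection $N$ is large, the $c_l=c^n_l=\pm1$ are arbitrary signs, and all implied constants are absolute. Let
$$\mathcal K=\{k:1/4\le z_k\le1/2\}\ ,\qquad\mathcal I=\{l:N/8<l\le N/4\}\ .$$
Both sets have $\asymp N$ elements.

The coefficients $\beta_l$ in (\ref{rec}) decrease for $l\ge1$, and $3/4\le4\beta_l^2\le4/3$ for $1\le l\le N/2$. For these $l$ and for $x\in[1/4,1/2]$, define
$$\omega_l(x)=\arccos\frac x{2\beta_l}\ ,\qquad\Phi_l(x)=\omega_1(x)+\dots+\omega_l(x)\ .$$
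Then $\sqrt3/8\le\cos\omega_l\le1/\sqrt3$, so $\sin\omega_l$ and $\sin2\omega_l$ are bounded away from $0$. Since $\sigma_l-\sigma_{l+1}\asymp l/N^2$ and $a_l-a_{l+1}=O(l^{-3})$, we have
\begin{equation}\label{steps}
\omega_l-\omega_{l+1}\asymp\beta_l-\beta_{l+1}\asymp1/N\quad\mbox{for }\ N/10\le l\le N/3\ .
\end{equation}
The following lemma is proved in section \ref{app2}.

\begin{lemma}\label{wkb}
For $k\in\mathcal K$ and $N/10\le l\le N/3$, there are complex numbers $A_l=A_l(k)$ such that
$$q_l(k)=\operatorname{Im}\big(A_le^{i\Phi_l(z_k)}\big)\ ,\qquad|A_l|\asymp1\ ,\qquad|A_{l+1}-A_l|\lesssim1/N\ .$$
\end{lemma}

We also use two classical results. The first is Stieltjes' formula with its remainder bound \cite[Section 8.21]{Sz}: uniformly in $l\ge1$ and $0<\theta<\pi$,
\begin{equation}\label{stieltjes}
p_l(\cos\theta)=\frac{2\cos\big((l+\frac12)\theta-\frac\pi4\big)}{\sqrt{\pi\sin\theta}}+O\Big(\frac1{l\,\sin^{3/2}\theta}\Big)\ .
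\end{equation}
The second is the Kusmin-Landau inequality \cite{Mor}: if the increments of a finite real sequence $(\psi_l)$ are monotone and lie in one translate of $[\lambda,2\pi-\lambda]$ by a multiple of $2\pi$, then $|\sum_le^{i\psi_l}|\le4/\lambda$.

For $k\in\mathcal K$, our test function is the real polynomial
\begin{equation}\label{G}
G_k=(1-z^2)\,g_k\ ,\qquad g_k=\sum_{l\in\mathcal I}c_l\,q_l(k)\,p_l\ .
\end{equation}

\begin{lemma}\label{test}
(a) For every $k\in\mathcal K$, \ $\Lambda^n_k(G_k)\gtrsim N$ and $\|G_k'\|_2\lesssim N^{3/2}$.

(b) If all $c_l=1$, then $\|G_k\|_\infty\lesssim N^{1/2}$ and $\|G_k'\|_\infty\lesssim N^{3/2}$, for every $k\in\mathcal K$.

(c) For any signs, there is $k\in\mathcal K$ with $\|G_k\|_4^2\lesssim N\log N$.
\end{lemma}
\begin{proof}
(a) We omit $k$ from the notation. Let $u_l=c_lq_l$ for $l\in\mathcal I$, and $u_l=0$ otherwise. In the basis $(p_l)$, multiplication by $1-z^2$ is a bounded five-diagonal matrix. Also $q_l=O(1)$ on and near $\mathcal I$, by Lemma \ref{wkb}, and $a_l=\frac12+O(l^{-2})$. Therefore
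\begin{align*}
\Lambda^n_k(G)&=\|g\|_2^2-\|zg\|_2^2+O(1)=\sum_lu_l^2-\frac14\sum_l(u_{l+1}+u_{l-1})^2+O(1)\\
&=\frac14\sum_l(u_{l+1}-u_{l-1})^2+O(1)\ .
\end{align*}
If $l\pm1\in\mathcal I$, then, whatever the signs,
$$|u_{l+1}-u_{l-1}|\ge\big||q_{l+1}|-|q_{l-1}|\big|\gtrsim|q_{l+1}^2-q_{l-1}^2|\ .$$
Let $\psi=\Phi_l+\arg A_l$. By Lemma \ref{wkb} and (\ref{steps}), $q_{l+t}=|A_l|\sin(\psi+t\omega_l)+O(1/N)$ for $|t|\le2$. Hence
\begin{align*}
|q_{l+1}^2-q_{l-1}^2|+|q_{l+2}^2-q_l^2|&=|A_l|^2\sin2\omega_l\,\big(|\sin2\psi|+|\sin(2\psi+2\omega_l)|\big)+O(1/N)\\
&\ge|A_l|^2\sin^22\omega_l-O(1/N)\gtrsim1\ .
\end{align*}
Summing over $l$ gives $\Lambda^n_k(G)\gtrsim N$. By Legendre's equation, $\|\sqrt{1-z^2}\,g'\|_2\le N\|g\|_2$. So $\|G'\|_2\le(N+2)\|g\|_2\lesssim N^{3/2}$.

For (b) and (c), put $R_k(\theta)=|\sum_{l\in\mathcal I}c_lq_l(k)e^{il\theta}|$. By (\ref{stieltjes}),
\begin{equation}\label{gR}
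|g_k(\cos\theta)|\lesssim R_k(\theta)\,\sin^{-1/2}\theta+\sin^{-3/2}\theta\ .
\end{equation}
For $t\in\mathcal I$, let
$$S_t(x,\theta)=\sum_{l\in\mathcal I,\ l\le t}c_l\,e^{i(\Phi_l(x)+l\theta)}\ .$$
With $t_1=\max\mathcal I$, Lemma \ref{wkb} and summation by parts give
\begin{equation}\label{abel}
R_k(\theta)\lesssim\sum_\pm\Big(|S_{t_1}(z_k,\pm\theta)|+\frac1N\sum_{t\in\mathcal I}|S_t(z_k,\pm\theta)|\Big)\ .
\end{equation}

(b) We use van der Corput's argument. The phase increments $\omega_{l+1}+\theta$ in $S_t$ decrease in steps $\asymp1/N$, within an interval of length less than $\pi$. Only $O(\sqrt N)$ of them lie within $N^{-1/2}$ of $2\pi\mathbb Z$. The other indices form at most two intervals, to which the Kusmin-Landau inequality applies with $\lambda=N^{-1/2}$. Thus $|S_t|\lesssim\sqrt N$, and so $R_k\lesssim\sqrt N$.

Let $h(\theta)=g_k(\cos\theta)\sin\theta$, an odd trigonometric polynomial of degree at most $N$. Then $|h|\lesssim\sqrt N$ on $[0,\pi]$. Indeed, this follows from (\ref{gR}) where $\sin\theta\ge1/N$, and elsewhere from the trivial bound $\|g_k\|_\infty\lesssim N^{3/2}$. By Bernstein's inequality, $|h'|\lesssim N^{3/2}$. Now (b) follows from
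$$G_k(\cos\theta)=h(\theta)\sin\theta\ ,\qquad G_k'(\cos\theta)=-g_k(\cos\theta)\cos\theta-h'(\theta)\ .$$

(c) Expand $|S_t|^4$ and integrate in $\theta$. Only the quadruples with $l_1+l_4=l_2+l_3$ remain. Up to order, each has the form $l,\,l+a,\,l+b,\,l+a+b$ with $a,b\ge0$. So
\begin{equation}\label{fourth}
\sum_{k\in\mathcal K}\int_{-\pi}^\pi|S_t(z_k,\theta)|^4d\theta\lesssim\sum_{l,a,b}\Big|\sum_{k\in\mathcal K}e^{i\Psi(z_k)}\Big|\ ,
\end{equation}
where $l$ and $l+a+b$ lie in $\mathcal I$, and
\begin{align*}
\Psi&=\Phi_{l+a+b}-\Phi_{l+a}-\Phi_{l+b}+\Phi_l\\
&=\sum_{u=1}^a(\omega_{l+u+b}-\omega_{l+u})=\sum_{u=1}^a\sum_{v=1}^b(\omega_{l+u+v}-\omega_{l+u+v-1})\ .
\end{align*}
The derivatives in $x$,
$$\omega_l'=-(4\beta_l^2-x^2)^{-1/2}\in[-\sqrt2,0)\ ,\qquad\omega_l''=-x\,(4\beta_l^2-x^2)^{-3/2}\ ,$$
both decrease with $l$, and $\omega_l'-\omega_{l+1}'\gtrsim1/N$ on $\mathcal I$ by (\ref{steps}). Thus, for $a,b\ge1$,
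$$\Psi''<0\ ,\qquad ab/N\lesssim-\Psi'\le\sqrt2\,a\le N/2\ .$$
The points $z_k$ have spacing $2/N$. So the increments of $\Psi(z_k)$ are monotone, of one sign, and of modulus at most $1$ and at least a constant times $ab/N^2$. By Kusmin-Landau, the inner sum in (\ref{fourth}) is $O(N^2/ab)$. If $ab=0$, it is $O(N)$. Hence (\ref{fourth}) is $O(N^3\log^2N)$.

By (\ref{abel}) and Minkowski's inequality, $\sum_{k\in\mathcal K}\int R_k^4\,d\theta$ satisfies the same bound. So $\int R_k^4\,d\theta\lesssim N^2\log^2N$ for some $k\in\mathcal K$. Finally, $|G_k(\cos\theta)|\lesssim R_k(\theta)+1$ by (\ref{gR}).
\end{proof}

\subsection{The H\"older threshold}

We can now prove our second main result.

\begin{theorem}\label{half}
Let $0<\alpha\le1$. The standard Stratonovich-Weyl sequence localizes on $C^{0,\alpha}([-1,1])$ if and only if $\alpha>1/2$.
\end{theorem}
\begin{proof}
A function in $C^{0,\alpha}([-1,1])$ is $\alpha$-H\"older on $S^2$. So localization for $\alpha>1/2$ follows from Theorem \ref{CV} and Lemma \ref{uniform}. It remains to find one $f\in C^{0,1/2}([-1,1])$ on which the sequence does not localize.

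Let $k_n/n\to1/3$. Then $z_{k_n}\to1/3$, so $k_n\in\mathcal K$ for large $n$. Write $\Lambda^n=\Lambda^n_{k_n}$ and $f_n=G_{k_n}/N$. By Lemma \ref{test}, there is $\epsilon>0$ such that, for large $n$,
\begin{equation}\label{fn}
\Lambda^n(f_n)\ge\epsilon\ ,\qquad\|f_n\|_\infty\lesssim N^{-1/2}\ ,\qquad\|f_n'\|_\infty\lesssim N^{1/2}\ .
\end{equation}
Choose large $n_1<n_2<\cdots$ inductively, so that $N_\nu=n_\nu+1\ge16N_{\nu-1}$, and so that the polynomial $h_\nu=\sum_{i<\nu}f_{n_i}$ satisfies
$$|\Lambda^{n_\nu}(h_\nu)-h_\nu(1/3)|\le1/\nu\ .$$
This is possible because the sequence localizes on polynomials. Let $f=\sum_\nu f_{n_\nu}$. By (\ref{fn}), the series converges uniformly and
$$|f(z)-f(z')|\lesssim\sum_\nu\min\big(N_\nu^{-1/2},\,N_\nu^{1/2}|z-z'|\big)\lesssim|z-z'|^{1/2}\ .$$
By (\ref{G}), the Legendre coefficients of $f_{n_i}$ vanish for $l\le N_i/8-2$. So $\Lambda^{n_\nu}(f_{n_i})=0$ for $i>\nu$. Therefore
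$$\liminf_{\nu\to\infty}\Lambda^{n_\nu}(f)=\liminf_{\nu\to\infty}\big(\Lambda^{n_\nu}(h_\nu)+\Lambda^{n_\nu}(f_{n_\nu})\big)\ge f(1/3)+\epsilon\ ,$$
and (\ref{intro-loc}) fails for $r=1/3$.
\end{proof}

\begin{corollary}\label{rate}
For $0<\alpha<1$ and large $n$,
$$\sup\big\{\|Q_nf-T_nf\|_{op}\ :\ [f]_\alpha\le1\big\}\asymp N^{1/2-\alpha}\ ,$$
and the same holds with $f$ restricted to $J_3$-invariant polynomials.
\end{corollary}
\begin{proof}
The upper bound is Theorem \ref{CV}. The functions in (\ref{fn}) satisfy $[f_n]_\alpha\lesssim N^{\alpha-1/2}$ and $\|Q_nf_n\|_{op}\ge\epsilon$, while $\|T_nf_n\|_{op}\to0$ by (\ref{T}).
\end{proof}

For any isometric correspondence, (\ref{orth}) and (\ref{Lambda}) give
\begin{equation}\label{L2}
|\Lambda^n_k(f)|\le\sqrt N\,\|f\|_2\ .
\end{equation}

\begin{remark}
By (\ref{L2}) and Lemma \ref{test}(a)--(b), the standard Stratonovich-Weyl densities satisfy $\int_{-1}^1|\rho^j_k|\,dz\asymp\sqrt j$ for $k\in\mathcal K$ and large $j$. This gives the order of growth of the Wigner negativity of these states, a quantity investigated numerically in \cite{DKMG}.
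\end{remark}

Finally, we show that no other choice of signs lowers the threshold.

\begin{theorem}\label{allsigns}
No sequence of isometric symbol correspondences localizes on $C^{0,\alpha}([-1,1])$ with $\alpha<1/2$. In particular, none localizes on $C^0([-1,1])$.
\end{theorem}
\begin{proof}
For large $n$, take $k$ as in Lemma \ref{test}(c). Extend $G=G_k$ by zero to $\mathbb R$. The extension is Lipschitz, since $G(\pm1)=0$. For a constant $B\ge1$ to be chosen, put
$$\lambda=B\sqrt N\log N\ ,\qquad\delta=\frac1{BN}\ ,\qquad G^\lambda=\max(-\lambda,\min(G,\lambda))\ ,$$
and let $f(z)=\delta^{-1}\int_0^\delta G^\lambda(z+t)\,dt$. Since $|G-G^\lambda|\le G^2/\lambda$, Lemma \ref{test} gives
$$\|f-G\|_2\le\|G\|_4^2/\lambda+\delta\,\|G'\|_2\lesssim\sqrt N/B\ .$$
By (\ref{L2}) and Lemma \ref{test}(a), we can fix an absolute constant $B$ so large that $\Lambda^n_k(f)\gtrsim N$. On the other hand, $\|f\|_\infty\le\lambda$ and $\|f'\|_\infty\le2\lambda/\delta$, so $\|f\|_{C^{0,\alpha}}\lesssim N^{1/2+\alpha}\log N$. Hence the norm of $\Lambda^n_k$ on $C^{0,\alpha}([-1,1])$ is $\gtrsim N^{1/2-\alpha}/\log N$, which tends to infinity. By the Banach-Steinhaus theorem, $\sup_{n,k}|\Lambda^n_k(f)|=\infty$ for some $f\in C^{0,\alpha}([-1,1])$. By Lemma \ref{uniform}, the sequence does not localize on this $f$.
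\end{proof}

Call \emph{H\"older threshold} of $\W$ the infimum of the numbers $s+\alpha$ such that $\W$ localizes on $C^{s,\alpha}([-1,1])$. Theorem \ref{finite} with $d=0$ and Theorems \ref{half} and \ref{allsigns} combine into:

\begin{corollary}\label{range}
The H\"older threshold of every isometric sequence of Poisson type lies in $[1/2,1]$. Both endpoints occur, the lower one for the standard Stratonovich-Weyl sequence.
\end{corollary}

\section{Summary and discussion}

For a sequence of Poisson type, localization on smooth or analytic functions is decided by the single sequence $(\gamma_l)$, {\it cf.} Theorem \ref{general}. The sufficient conditions of \cite{AR} were derived from upper bounds for Legendre coefficients, and it was asked there whether better bounds would weaken them. Theorems \ref{main} and \ref{toeplitz} show that neither the polynomial growth nor the Toeplitz parameter $2$ can be improved. Theorem \ref{main} also shows that classical localization, although defined through $J_3$-invariant states only, controls the quantization of every smooth function on $S^2$ in operator norm.

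For functions of finite smoothness the situation is different. All isometric sequences have $\gamma_l\equiv1$, and yet their H\"older thresholds are not all equal, {\it cf.} Corollary \ref{range}. The lower bound $1/2$ separates them from the mapping-positive sequences of Poisson type, which localize on all continuous functions \cite[Corollary 4.30]{AR}. This is an asymptotic counterpart of the fact, proved in \cite[Section 3]{AR}, that no correspondence is both isometric and mapping-positive.

Two borderline questions are not settled here. The first is whether some nonstandard isometric sequence localizes on all of $C^{0,1/2}([-1,1])$. The standard one does not, although by Theorem \ref{CV} its functionals $\Lambda^n_k$ are uniformly bounded on that space. The second is whether the standard Stratonovich-Weyl sequence localizes on all absolutely continuous functions.

\section{Appendix}

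\subsection{A proof of Lemma \ref{three}}\label{app1}

Let $V_l$ denote the irreducible representation of dimension $2l+1$. For $v\in\mathbb C^3\simeq V_1$, consider the equivariant bilinear maps
$$(v,A)\mapsto\tfrac1N\{v\cdot\vec J,A\}\qquad\mbox{and}\qquad(v,g)\mapsto(v\cdot\xi)\,g\ .$$
The product $V_1\otimes V_l$ contains only $V_{l-1}$, $V_l$ and $V_{l+1}$, each at most once. By Schur's lemma, it is enough to compare the two maps on one vector for each component.

For the component $l\to l+1$, take $v\cdot\vec J=J_+$ and $v\cdot\xi=x+iy$. By (\ref{hw}),
\begin{align*}
(x+iy)\,Y_l^l&=-\sqrt{\tfrac{2l+2}{2l+3}}\ Y_{l+1}^{l+1}\ ,\\
\tfrac1N\{J_+,\e(l,l)\}&=-\sigma_{l+1}\sqrt{\tfrac{2l+2}{2l+3}}\ \e(l+1,l+1)\ ,
\end{align*}
where the last expression is $0$ for $l=n$. So the ratio of the two components is $\sigma_{l+1}$. The operators $\frac12\{X,\cdot\}$ and $z$ are self-adjoint, so their components $l+1\to l$ have the same ratio.

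For functions, the component $l\to l$ vanishes by parity. For matrices and $l\ge1$, it is a multiple of $[v\cdot\vec J,A]$. Now $[J_3,J_+^l]=lJ_+^l$, whereas
$$\tr\big(J_-^l\{J_3,J_+^l\}\big)=\tr\big(J_3\{J_+^l,J_-^l\}\big)=0\ ,$$
because the rotation by $\pi$ about the first axis exchanges $J_+$ with $J_-$ and reverses $J_3$. So the multiple is $0$. This proves (\ref{Zn}) on harmonics of degree $l\le n$. For $l>n$ both sides vanish, since $\sigma_N=0$. \qed

\subsection{A proof of Lemma \ref{wkb}}\label{app2}

Fix $k\in\mathcal K$ and evaluate $\omega_l$ and $\Phi_l$ at $x=z_k$. For $1\le l\le N/2$, put $y_l=q_l-e^{-i\omega_l}q_{l-1}$. Since $0<\cos\omega_l\le1/\sqrt3$, we have $|y_l|\asymp|q_l|+|q_{l-1}|$. In particular, $|y_1|\asymp1$.

Let $1\le l\le N/2-1$. The recurrence (\ref{rec}) reads
$$q_{l+1}=2\cos\omega_{l+1}\ q_l-\frac{\beta_l}{\beta_{l+1}}\,q_{l-1}\ .$$
It shows that $|q_{l-1}|\lesssim\min(|y_l|,|y_{l+1}|)$, and that
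$$y_{l+1}-e^{i\omega_{l+1}}y_l=\Big(e^{i(\omega_{l+1}-\omega_l)}-\frac{\beta_l}{\beta_{l+1}}\Big)q_{l-1}\ .$$
With $\delta_l=\beta_l-\beta_{l+1}>0$, the factor in parentheses is $O(\delta_l)$. Therefore
\begin{equation}\label{yy}
\big|y_{l+1}e^{-i\Phi_{l+1}}-y_le^{-i\Phi_l}\big|\le C\delta_l\min(|y_l|,|y_{l+1}|)\ .
\end{equation}
So $|y_{l+1}|/|y_l|$ lies between $(1+C\delta_l)^{-1}$ and $1+C\delta_l$. Since $\sum_l\delta_l\le\beta_1<1$, it follows that $|y_l|\asymp1$ for all $l\le N/2$. Now set
$$A_l=\frac{e^{i\omega_l}}{\sin\omega_l}\ y_l\,e^{-i\Phi_l}\ .$$
Then $\operatorname{Im}(A_le^{i\Phi_l})=q_l$ and $|A_l|\asymp1$. By (\ref{yy}), $|A_{l+1}-A_l|\lesssim\delta_l$, and this is $O(1/N)$ in the range of the lemma, by (\ref{steps}). \qed

\end{document}
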